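\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Arr}{\mathsf{Arr}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\NExt}{\mathsf{NExt}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title[Derived torsion theories via kernel pairs]{Derived torsion theories and higher normal extensions via kernel pairs}
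\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Everaert and Gran proved that a protoadditive torsion-free reflector induces torsion theories in all categories of higher extensions, and they described the higher normal extensions for a Birkhoff reflector followed by a protoadditive one. Both theorems are deduced here, in full generality, from one observation: a certain operation on functors, defined by kernel pairs, is exact and commutes with protoadditive reflectors. This computes the radical in every dimension, so that no hypothesis has to be carried from one Galois structure to the next. The associated Hopf formulae follow.
\end{abstract}

\maketitle

\section*{Introduction}
In the Galois-theoretic approach to non-abelian homology \cite{EGV}, a reflection $F\colon\Ac\to\Fc$ gives rise to a tower of Galois structures, the normal extensions of each one forming the reflective subcategory of the next. Two problems then present themselves: to show that the tower exists, and to recognise its $n$-fold normal extensions.

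Everaert and Gran \cite{EG} solved both problems in two situations involving a \emph{protoadditive} functor, i.e.\ one that preserves split short exact sequences. For an $n$-fold extension $A$, write $K_n(A)$ for the intersection of the kernels of the $n$ arrows leaving its top vertex. Their theorem on derived torsion theories \cite[Theorem~4.11]{EG} concerns a protoadditive torsion-free reflector satisfying a normality condition. It says that the $n$-fold normal extensions form a torsion-free subcategory, and are characterised by $K_n(A)\in\Fc$. Their theorem on composite reflections \cite[Theorem~6.4]{EG} concerns a Birkhoff reflector $I\colon\Ac\to\Bc$ followed by an admissible protoadditive reflector $J\colon\Bc\to\Cc$. It says that $A$ is normal with respect to $\Cc$ exactly when it is normal with respect to $\Bc$ and $K_n(A)\in\Cc$. The purpose of this article is to give one short proof of both.

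The existing proofs show that the hypotheses reproduce themselves one dimension higher. For the first theorem, \cite{EG} turns the torsion theory into a stable factorisation system, and this into a torsion theory of arrows, which is shown to inherit protoadditivity and normality. The result is then restricted to extensions by means of the axioms of \cite{Ev}. For the second, it starts from the theory of strongly $\Ec$-Birkhoff subcategories \cite{Ev,EGV}, relativises the one-dimensional case, and lifts the pair of reflections together with its properties. Duckerts-Antoine \cite{DA} later constructed the tower for a wider class of reflectors, with descent taking the place of the normality condition, and Cappelletti and Montoli \cite{CM} have obtained the torsion theories of arrows in a non-pointed setting. These works also proceed by passing a list of axioms from each level to the next.

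We shall compute the radicals first, and read off the Galois structures afterwards. For a functor $G$ from $n$-cubes to $\Ac$, define a functor $\partial G$ on $(n+1)$-cubes $f\colon A\to B$ by
\[
\partial G(f)=K\big[G(\pi_1)\colon G(R[f])\to G(A)\big],
\]
where $R[f]$ is the kernel pair of $f$. When $G$ is the radical of a Birkhoff subcategory, this is the centralisation formula of \cite{EGV}. Our point is to apply it to the \emph{reflector} as well. Since $G(\pi_1)$ is split, $\partial$ preserves short exact sequences of functors, and
\[
\partial(J\circ G)=J\circ\partial G
\]
for any protoadditive $J$, by the very definition of protoadditivity. Thus $n$ applications of $\partial$ turn the torsion sequence $0\to T\to 1_{\Ac}\to F\to 0$ into
\[
0\to T\circ K_n\to K_n\to F\circ K_n\to 0,
\]
which exhibits the $n$-th derived torsion theory. The same computation handles $J\circ I$. Protoadditivity is used once, and only for the given reflector. Factorisation systems, axiomatic classes of extensions and strongly $\Ec$-Birkhoff subcategories are not needed, and the tower of $\Bc$ itself comes out as the case $J=1_{\Bc}$.

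Several other ingredients have precedents. Applying a protoadditive reflector to the split sequence of a kernel pair is the one-dimensional argument of \cite{EG0} and \cite[Propositions~3.3 and~6.1]{EG}. The description of higher extensions by limits is due to Everaert, Goedecke and Van der Linden \cite{EGoV}, and $K_n(A)$ is the ``direction'' of \cite{RV}. In the last section, the use of a direct image to prove normality, and of kernels to test admissibility, is modelled on \cite[Lemmas~6.2 and~6.3]{EG}. None of these results is assumed: the proofs of the two theorems rest on the four standard facts (H1)--(H4) recalled below. Statements of \cite{EG} are numbered as in its arXiv version.

\vspace{3mm}
\noindent{\bf Structure of the article.}
Section~1 fixes the terminology and proves what we need about higher extensions. In Section~2 we compute the higher radicals (Proposition~\ref{formula}) and relate them to normal extensions (Proposition~\ref{tower}). The derived torsion theories are obtained in Section~3 (Theorem~\ref{torsion}). Section~4 treats composite reflections (Theorem~\ref{composite}) and their Hopf formulae (Corollary~\ref{join}).

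\tableofcontents

\section{Preliminaries}

\subsection*{Homological categories}
Throughout, $\Ac$ is a homological (=~pointed, regular and protomodular) category whose normal epimorphisms are effective descent morphisms. Every semi-abelian category \cite{JMT} is of this kind. We write $K[f]$ for the kernel of $f$, and $\pi_1,\pi_2$ for the projections of its kernel pair $R[f]$. The following facts are standard (see \cite{BB}).
\begin{enumerate}
\item[(H1)] Normal and regular epimorphisms coincide. They are thus stable under composition and pullback, and $g$ is one whenever $g\circ f$ is. If $f\colon A\to B$ kills a normal subobject $N$ of $A$, then $A/N\to B$ has kernel $K[f]/N$.
\item[(H2)] In a morphism of short exact sequences, the right hand square is a pullback if and only if the left hand component is invertible.
\item[(H3)] If the middle component of a morphism of split short exact sequences is a normal epimorphism, then so is the left hand component.
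\item[(H4)] If $\Ac$ is semi-abelian, the image of a normal subobject along a normal epimorphism is normal.
\end{enumerate}
Fact (H3) is usually stated as follows: the comparison morphism to the pullback in the right hand square is a regular epimorphism \cite[Proposition~3.2]{B}. The left hand component is a pullback of this comparison.

Subcategories are full and replete. The \emph{radical} of a (normal epi)-reflection is the kernel of its unit. A \emph{torsion theory} is a pair of subcategories $(\Tc,\Fc)$ such that all morphisms from $\Tc$ to $\Fc$ are zero, and each object $A$ fits in a short exact sequence $0\to T(A)\to A\to F(A)\to 0$ with $T(A)\in\Tc$ and $F(A)\in\Fc$. In any such sequence, $A\to F(A)$ is a reflection into $\Fc$. A \emph{Birkhoff subcategory} is a reflective subcategory closed under subobjects and normal quotients.

\subsection*{Galois structures}
A \emph{Galois structure} \cite{J} on a category $\Xc$ is given by a reflection $F\colon\Xc\to\Fc$ and a class $\Ec$ of morphisms which contains the isomorphisms and is stable under composition, under pullback and under $F$. It is \emph{admissible} if, for each $X\to F(A)$ in $\Ec$ with $X\in\Fc$, the projection $A\times_{F(A)}X\to X$ is a reflection into $\Fc$. A morphism $f\colon A\to B$ in $\Ec$ is
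\begin{itemize}
\item \emph{monadic} if $f^*\colon(\Xc\downarrow_{\Ec}B)\to(\Xc\downarrow_{\Ec}A)$ is monadic, these being the full subcategories of the slices determined by $\Ec$;
\item \emph{trivial} if the naturality square of the unit at $f$ is a pullback;
\item \emph{central} if $p^*(f)$ is trivial for some monadic $p$;
\item \emph{normal} if it is monadic and $\pi_1\colon R[f]\to A$ is trivial.
\end{itemize}

\subsection*{Higher extensions}
An object $A$ of the iterated arrow category $\Arr^n(\Ac)$ is an \emph{$n$-cube}, with vertices $A_S$ for $S\subseteq\{1,\dots,n\}$ and arrows $A_S\to A_{S'}$ for $S'\subseteq S$. The index $\{1,\dots,n\}$ is written $\tp$, and $a_1,\dots,a_n$ are the edges with domain $A_{\tp}$. A morphism $f\colon A\to B$ of $n$-cubes is identified with the $(n+1)$-cube having $B_S$ at $S$ and $A_S$ at $S\cup\{n+1\}$.

Let $\Nc^0$ be the class of normal epimorphisms. A morphism $(h,k)\colon f\to g$ of $(n+1)$-cubes
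\begin{equation}\label{square}
\vcenter{\xymatrix{A\ar[r]^h\ar[d]_f & C\ar[d]^g\\ B\ar[r]_k & D}}
\end{equation}
belongs to $\Nc^{n+1}$ when seven arrows belong to $\Nc^n$: the four sides, the two projections of $B\times_DC$, and the comparison $r\colon A\to B\times_DC$. The members of $\Nc^n$ are the \emph{$(n+1)$-fold extensions}, or simply \emph{extensions}. They are pointwise normal epimorphisms, and they form a full subcategory $\Ext^{n+1}(\Ac)$ of $\Arr^{n+1}(\Ac)$. We put $\Ext^0(\Ac)=\Ac$.

For a morphism $f\colon A\to B$ of $n$-cubes, consider the limits and canonical morphisms
\[
L_SA=\lim_{S'\subsetneq S}A_{S'},\qquad c_S(f)\colon A_S\to B_S\times_{L_SB}L_SA,
\]
with $L_\emptyset A=0$. The criterion in the next lemma is \cite[Proposition~1.16]{EGoV}. We include a proof, which is the usual calculus of Reedy matching maps.

\begin{lemma}\label{extensions}
Let $n\geq0$.
\begin{enumerate}
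\item An $n$-cube $A$ lies in $\Ext^n(\Ac)$ if and only if every $A_S\to L_SA$ is a normal epimorphism.
\item A morphism $f\colon A\to B$ lies in $\Nc^n$ if and only if $B\in\Ext^n(\Ac)$ and every $c_S(f)$ is a normal epimorphism. In that case $A\in\Ext^n(\Ac)$.
\item In $\Ext^n(\Ac)$, the class $\Nc^n$ contains the isomorphisms and is stable under composition and pointwise pullback. All its members are monadic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Rc$ be the class of those $f$ for which every $c_S(f)$ is a normal epimorphism. The morphism $c_S(g\circ f)$ is $c_S(f)$ followed by a pullback of $c_S(g)$. For $p\colon E\to B$ we have $c_S(p^*(f))=E_S\times_{B_S}c_S(f)$. By (H1), $\Rc$ is therefore stable under composition and pullback, and $p^*(f)\in\Rc$ implies $f\in\Rc$ when $p$ is a pointwise normal epimorphism. For a square \eqref{square} and $S\subseteq\{1,\dots,n\}$, commuting limits gives $c_S(h,k)=c_S(k)$ and $c_{S\cup\{n+1\}}(h,k)=c_S(r)$. Hence
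\begin{equation}\label{reedy}
(h,k)\in\Rc\quad\Leftrightarrow\quad k\in\Rc\text{ and }r\in\Rc.
\end{equation}

We claim that $f\colon A\to B$ is in $\Nc^n$ if and only if $f$ and $B\to0$ are in $\Rc$. This is clear for $n=0$. By \eqref{reedy}, $(h,k)$ and $g\to0$ are in $\Rc$ if and only if $r$, $k$, $g$ and $D\to0$ are. By the stability of $\Rc$, this means that $\Rc$ contains the seven arrows of \eqref{square} and the morphisms from their codomains to $0$. The claim follows by induction. By \eqref{reedy} again, it says that a cube $X$ is a higher extension if and only if $X\to0$ is in $\Rc$. This proves (1), (2) and the first part of (3).

Let $p\colon E\to B$ be in $\Nc^n$, and consider the comparison functor from $(\Arr^n(\Ac)\downarrow B)$ to the algebras for the monad induced by $p^*$. Each $p_S$ is an effective descent morphism. So the coequalisers which define a left adjoint to this functor exist pointwise, and the unit and counit are pointwise invertible. The resulting equivalence restricts to extensions, because composition with $p$ preserves them, while $p^*$ preserves and reflects them.
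\end{proof}

Define a limit-preserving functor $K_n\colon\Arr^n(\Ac)\to\Ac$ by
\[
K_n(A)=\bigcap_{1\leq i\leq n}K[a_i]=K[A_{\tp}\to L_{\tp}A].
\]
Then $K_0=1_{\Ac}$ and $K_{n+1}(f)=K_n(K[f])$. If $N\subseteq K_n(A)$ is normal in $A_{\tp}$, we write $A/N$ for the cube obtained from $A$ by replacing its top vertex with $A_{\tp}/N$.

\begin{lemma}\label{quotients}
Let $A,B\in\Ext^n(\Ac)$, and let $N\subseteq K_n(A)$ and $M\subseteq K_n(B)$ be normal in $A_{\tp}$ and $B_{\tp}$, respectively.
\begin{enumerate}
\item $A\to A/N$ is an extension, and $K_n(A/N)=K_n(A)/N$.
\item If $f\colon A\to B$ is an extension, then $K_n(f)$ is a normal epimorphism. If $f$ also maps $N$ into $M$, then the induced $\overline f\colon A/N\to B/M$ is an extension.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to these quotients changes no $L_S$, so only $S=\tp$ matters in Lemma~\ref{extensions}, and (1) follows from (H1). For (2), $K_n(f)$ is the pullback of $c_{\tp}(f)$ along $0\to L_{\tp}A$. Moreover, the composite of $A_{\tp}\to A_{\tp}/N$ with $c_{\tp}(\overline f)$ is $c_{\tp}(f)$ followed by a pullback of $B_{\tp}\to B_{\tp}/M$, so that (H1) applies.
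\end{proof}

A (normal epi)-reflection $F\colon\Ac\to\Fc$ forms a Galois structure $\Gamma_0$ with the class $\Nc^0$. Once $\Gamma_n$ is defined, let $\NExt^{n+1}_{\Fc}(\Ac)\subseteq\Ext^{n+1}(\Ac)$ consist of its normal extensions. If this subcategory is reflective and forms a Galois structure with $\Nc^{n+1}$, that structure is $\Gamma_{n+1}$. We say that \emph{the tower of $\Fc$ exists} if $\Gamma_n$ is defined for all $n$. The normal (central) extensions of $\Gamma_{n-1}$ are the \emph{$n$-fold normal (central) extensions with respect to $\Fc$}. For a torsion theory, \cite{EG} equips $\Gamma_0$ with the class of all morphisms. This gives the same normal extensions, since the effective descent morphisms of $\Ac$ are exactly the normal epimorphisms.

\section{Protoadditive functors and kernel pairs}

\begin{definition}
For a functor $G\colon\Arr^n(\Ac)\to\Ac$, the functor $\partial G\colon\Arr^{n+1}(\Ac)\to\Ac$ is defined at $f\colon A\to B$ by the split short exact sequence
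\begin{equation}\label{split}
\xymatrix{0\ar[r] & \partial G(f)\ar[r] & G(R[f])\ar@<-.8ex>[r]_-{G(\pi_1)} & G(A)\ar@<-.8ex>[l]_-{G(\delta)}\ar[r] & 0,}
\end{equation}
where $\delta$ is the diagonal. The sequence is natural in both $f$ and $G$.
\end{definition}

\begin{lemma}\label{calculus}
The operation $\partial$ has the following properties.
\begin{enumerate}
\item It preserves (objectwise) short exact sequences of functors.
\item The projection $\pi_2$ induces an isomorphism $\partial K_n\cong K_{n+1}$.
\item Let $G$ take its values in a reflective subcategory $\Bc$ of $\Ac$, and let $J\colon\Bc\to\Cc$ be a protoadditive reflector. Then $\partial G$ takes its values in $\Bc$, and the induced morphism $\partial G(f)\to\partial(J\circ G)(f)$ is a reflection into $\Cc$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Kernels commute with kernels, and $\partial$ preserves normal epimorphisms by (H3).

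(2) The functor $K_n$ preserves kernels, and $\pi_2$ restricts to an isomorphism $K[\pi_1]\cong K[f]$.

(3) As $\Bc$ is closed under kernels, \eqref{split} lies in $\Bc$. Its image by $J$ is again split exact, so $J(\partial G(f))$ is the kernel of $JG(\pi_1)$. By naturality, the induced morphism between the kernels is the unit of $J$.
\end{proof}

Now let $F\colon\Ac\to\Fc$ be a (normal epi)-reflection with radical $U$, and put $U_n=\partial^nU$. By (1) and (2), the sequence $0\to U\to1_{\Ac}\to F\to0$ yields short exact sequences
\begin{equation}\label{derived}
0\to U_n\to K_n\to\partial^nF\to0.
\end{equation}
We may thus regard $U_n(A)\subseteq K_n(A)$ as a subobject of $A_{\tp}$, naturally in $A$. For $f\colon A\to B$, the definition then reads
\begin{equation}\label{image}
U_{n+1}(f)=(\pi_2)_{\tp}\big(U_n(R[f])\cap K[(\pi_1)_{\tp}]\big).
\end{equation}

\begin{proposition}\label{formula}
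Let $F=J\circ I$, where $I\colon\Ac\to\Bc$ is a (normal epi)-reflection with radical $V$ and $J\colon\Bc\to\Fc$ is a protoadditive reflector. Put $V_n=\partial^nV$. For every $n$-cube $A$, the object $K_n(A)/V_n(A)$ lies in $\Bc$, and $U_n(A)$ is the kernel of the normal epimorphism
\[
K_n(A)\to K_n(A)/V_n(A)\to J\big(K_n(A)/V_n(A)\big).
\]
In particular, $U_n=U\circ K_n$ if $F$ itself is protoadditive.
\end{proposition}
\begin{proof}
Apply $\partial^n$ to $1_{\Ac}\to I\to J\circ I$. The first arrow becomes the quotient by $V_n$, by \eqref{derived} for $I$. The second becomes the unit of $J$, by Lemma~\ref{calculus}(3). The composite has kernel $U_n$, by \eqref{derived} for $F$. For the last assertion take $I=1_{\Ac}$.
\end{proof}

The link with Galois theory does not involve protoadditivity.

\begin{proposition}\label{tower}
Suppose that, for all $n\geq0$ and $A\in\Ext^n(\Ac)$,
\begin{enumerate}
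\item[(a)] $U_n(A)$ is normal in $A_{\tp}$;
\item[(b)] $U_n(A/U_n(A))=0$.
\end{enumerate}
Then the tower of $\Fc$ exists. The category $\NExt^n_{\Fc}(\Ac)$ consists of the $A\in\Ext^n(\Ac)$ with $U_n(A)=0$, and its reflector is $F_n(A)=A/U_n(A)$. An extension $f\in\Nc^n$ is trivial if and only if $U_n(f)$ is invertible.
\end{proposition}
\begin{proof}
Let $\Zc_n\subseteq\Ext^n(\Ac)$ be the subcategory on which $U_n$ vanishes, so that $\Zc_0=\Fc$. By naturality, every morphism from $A$ to an object of $\Zc_n$ kills $U_n(A)$. By (b) and Lemma~\ref{quotients}, $F_n$ is therefore a reflector onto $\Zc_n$ which preserves extensions. By Lemma~\ref{extensions}(3), it forms a Galois structure with $\Nc^n$ in which all extensions are monadic.

The units are identities away from the top vertex. At the top vertex, (H2) shows that the naturality square of $f$ is a pullback if and only if $U_n(f)$ is invertible. Hence $f$ is normal if and only if the split epimorphism $U_n(\pi_1)$ is invertible, that is, if and only if its kernel $U_{n+1}(f)$ is zero. The normal extensions for $\Zc_n$ are thus the objects of $\Zc_{n+1}$, as required.
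\end{proof}

\section{Derived torsion theories}

For $X\in\Ac$, let $\iota^n(X)$ be the $n$-cube with $X$ at the top and $0$ elsewhere. We can now prove \cite[Theorem~4.11]{EG}.

\begin{theorem}\label{torsion}
Let $\Ac$ be a homological category whose normal epimorphisms are effective descent morphisms. Let $(\Tc,\Fc)$ be a torsion theory in $\Ac$, with radical $T$ and reflector $F$, such that
\begin{enumerate}
\item[(P)] $F$ is protoadditive;
\item[(N)] $T(K[f])$ is normal in $X$ for every $f\colon X\to Y$.
\end{enumerate}
Then the tower of $\Fc$ exists and its Galois structures are admissible. For each $n\geq1$, the pair $(\Tc_n,\NExt^n_{\Fc}(\Ac))$ is a torsion theory in $\Ext^n(\Ac)$, where $\Tc_n$ is the replete image of $\Tc$ under $\iota^n$. An $n$-fold extension $A$ satisfies
\[
A\in\NExt^n_{\Fc}(\Ac)\quad\Leftrightarrow\quad\bigcap_{1\leq i\leq n}K[a_i]\in\Fc.
\]
\end{theorem}
\begin{proof}
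By (P) and Proposition~\ref{formula}, $U_n=T\circ K_n$. Condition (a) of Proposition~\ref{tower} is then (N) for the morphism $A_{\tp}\to L_{\tp}A$. Condition (b) holds because $K_n(A/U_n(A))=F(K_n(A))$ is torsion-free. So the tower exists, and $A$ is normal if and only if $T(K_n(A))=0$, which is the displayed equivalence.

Each $\iota^n(X)$ is an $n$-fold extension by Lemma~\ref{extensions}(1). A morphism $\iota^n(X)\to A$ amounts to a morphism $X\to K_n(A)$, and is therefore zero when $X\in\Tc$ and $A$ is normal. For any $A\in\Ext^n(\Ac)$, the sequence
\[
0\to\iota^n(T(K_n(A)))\to A\to F_n(A)\to0
\]
is pointwise exact, hence exact in the full subcategory $\Ext^n(\Ac)$ of $\Arr^n(\Ac)$. We thus have a torsion theory.

Finally, pull this sequence back along an extension $X\to F_n(A)$ with $X$ torsion-free. The result is a short exact sequence with the same kernel and with quotient $X$. So $A\times_{F_n(A)}X\to X$ is a reflection, and $\Gamma_n$ is admissible, for every $n\geq0$.
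\end{proof}

\section{Composite reflections and Hopf formulae}

In this section $\Ac$ is semi-abelian, and $\Bc$ is a Birkhoff subcategory with reflector $I$ and radical $V$. Limits and normal epimorphisms in $\Bc$ are then the same as in $\Ac$. Further, $\Cc$ is a (normal epi)-reflective subcategory of $\Bc$ with protoadditive reflector $J$, and $U$ is the radical of $J\circ I$. By Proposition~\ref{formula} we have $V_n\subseteq U_n$ and
\begin{equation}\label{vanishing}
U_n(A)=0\quad\Leftrightarrow\quad V_n(A)=0\ \text{ and }\ K_n(A)\in\Cc.
\end{equation}
The Birkhoff property enters through one lemma.

\begin{lemma}\label{birkhoff}
The functor $V_n$ sends the members of $\Nc^n$ to normal epimorphisms.
\end{lemma}
\begin{proof}
Let $f\colon A\to B$ be a normal epimorphism in $\Ac$. Then $f(V(A))$ is normal in $B$ by (H4), and $B/f(V(A))$ lies in $\Bc$, being a quotient of $I(A)$. Hence $f(V(A))=V(B)$, which is the case $n=0$.

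Now let the square \eqref{square} be in $\Nc^{n+1}$. The induced morphism
\[
R[f]=A\times_BA\longrightarrow A\times_DC\longrightarrow C\times_DC=R[g]
\]
is a pullback of $r$ followed by a pullback of $h$, so it is in $\Nc^n$. By induction $V_n(R[f])\to V_n(R[g])$ is a normal epimorphism, and by (H3) so is $V_{n+1}(f)\to V_{n+1}(g)$.
\end{proof}

The following is \cite[Theorem~6.4]{EG}, together with the existence and admissibility of the Galois structures to which it refers.

\begin{theorem}\label{composite}
Let $\Bc$ be a Birkhoff subcategory of a semi-abelian category $\Ac$. Let $\Cc$ be a (normal epi)-reflective subcategory of $\Bc$ whose reflector $J$ is protoadditive and admissible with respect to normal epimorphisms. Then the towers of $\Bc$ and $\Cc$ exist and their Galois structures are admissible. For an $n$-fold extension $A$, with $n\geq1$, the following are equivalent:
\begin{enumerate}
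\item $A$ is normal with respect to $\Cc$;
\item $A$ is central with respect to $\Cc$;
\item $A$ is normal with respect to $\Bc$, and $\bigcap_{1\leq i\leq n}K[a_i]\in\Cc$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Existence.} We verify the conditions of Proposition~\ref{tower}. Condition (a) follows by induction from \eqref{image} and (H4), since $\pi_2$ is a split epimorphism and an intersection of two normal subobjects is normal. For (b), let $A\in\Ext^n(\Ac)$ and put
\[
N=U_n(A),\qquad Y=K_n(A)/V_n(A).
\]
The morphism $V_n(A)\to V_n(A/N)$ is zero because $V_n(A)\subseteq N$, and it is a normal epimorphism by Lemmas~\ref{quotients} and~\ref{birkhoff}. So $V_n(A/N)=0$. Also $K_n(A/N)=K_n(A)/N=J(Y)$ lies in $\Cc$, and (b) follows from \eqref{vanishing}. Thus the tower of $\Cc$ exists. Taking $J=1_{\Bc}$, we see that the tower of $\Bc$ exists too, and that its $n$-fold normal extensions are those on which $V_n$ vanishes.

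\emph{Admissibility.} Keep this notation, let $x\colon X\to A/N$ be an extension with $U_n(X)=0$, and put $P=A\times_{A/N}X$. The projection $P\to X$ is the quotient of $P$ by the subobject $N\times0$ of $P_{\tp}$, so we must show that $U_n(P)=N\times0$.

As $V_n(X)=0$, we have $V_n(P)\subseteq N\times0$. The extension $P\to A$ maps $V_n(P)$ onto $V_n(A)$ by Lemma~\ref{birkhoff}, whence $V_n(P)=V_n(A)\times0$. This is the kernel of the normal epimorphism
\[
K_n(P)=K_n(A)\times_{J(Y)}K_n(X)\longrightarrow Y\times_{J(Y)}K_n(X),
\]
whose codomain is therefore $K_n(P)/V_n(P)$. Here $K_n(X)\in\Cc$ by \eqref{vanishing}, and $K_n(x)$ is a normal epimorphism by Lemma~\ref{quotients}. Since $J$ is admissible, the reflection of this codomain into $\Cc$ is its projection to $K_n(X)$. Proposition~\ref{formula} now gives $U_n(P)=K[K_n(P)\to K_n(X)]=N\times0$. Again, $J=1_{\Bc}$ covers the tower of $\Bc$.

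\emph{The equivalences.} $(1)\Leftrightarrow(3)$ is \eqref{vanishing}, and $(1)\Rightarrow(2)$ is immediate from the definitions. For $(2)\Rightarrow(3)$, view $A$ as a morphism $f$ in $\Ext^{n-1}(\Ac)$, and let $p$ be an extension such that $g=p^*(f)\colon Q\to E$ is trivial. By \eqref{image}, $U_n(g)$ is contained in $U_{n-1}(Q)\cap K[g_{\tp}]$. This is the kernel of $U_{n-1}(g)$, which is invertible, so $U_n(g)=0$. Hence $V_n(g)=0$ and $K_n(g)\in\Cc$. The pullback square $g\to f$ lies in $\Nc^n$, so $V_n(f)=0$ by Lemma~\ref{birkhoff}. Finally $K[g]\cong K[f]$, so that $K_n(f)\cong K_n(g)\in\Cc$.
\end{proof}

By Proposition~\ref{tower}, the objects $V_n(A)$ and $U_n(A)$ are the top vertices of the kernels of the reflection units. These are denoted $[A]_{n,\Bc}$ and $[A]_{n,\Cc}$ in \cite{EG}, with the index omitted when $n=0$.

\begin{corollary}\label{join}
Let $\Bc$ and $\Bc'$ be Birkhoff subcategories of a semi-abelian category $\Ac$ such that the reflector from $\Bc$ to $\Cc=\Bc\cap\Bc'$ is protoadditive. For $n\geq0$ and $A\in\Ext^n(\Ac)$,
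\[
[A]_{n,\Cc}=[A]_{n,\Bc}\vee[K_n(A)]_{\Bc'}
\]
as normal subobjects of $K_n(A)$. This is also the least normal subobject of $A_{\tp}$ containing both terms.
\end{corollary}
\begin{proof}
The existence part of the preceding proof applies, as it does not use the admissibility of $J$. Let $M$ be the join, and let $Y$ be as above. Since $J(Y)\in\Bc'$, the morphism $K_n(A)\to J(Y)$ kills both terms, so $M\subseteq U_n(A)$. Conversely, $K_n(A)/M$ is a quotient of $Y\in\Bc$ and of an object of $\Bc'$, so it lies in $\Cc$. Therefore $Y\to K_n(A)/M$ factors through $J(Y)$, and $U_n(A)\subseteq M$. The last assertion holds because $U_n(A)$ is normal in $A_{\tp}$.
\end{proof}

Taking $\Bc'=\Cc$ gives \cite[Theorem~6.7]{EG}. If the reflector of $\Ac$ onto $\Bc'$ is protoadditive, then so is its restriction $\Bc\to\Cc$, and we obtain \cite[Theorem~6.9]{EG}.

Let $P$ be an $n$-fold projective presentation of an object $X$, i.e.\ an $n$-fold extension with $P_\emptyset=X$ and all other vertices projective. The homology object $H_{n+1}(X,\Cc)$ is defined \cite{Ev,EGV} as the quotient of $[P_{\tp}]_{\Cc}\cap K_n(P)$ by $[P]_{n,\Cc}$. Substituting the corollary in degrees $0$ and $n$, we find
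\[
H_{n+1}(X,\Cc)=\frac{\big([P_{\tp}]_{\Bc}\vee[P_{\tp}]_{\Bc'}\big)\cap K_n(P)}{[P]_{n,\Bc}\vee[K_n(P)]_{\Bc'}},
\]
which contains the Hopf formulae of \cite[Corollaries~6.11 and~6.12]{EG}.

\begin{example}
Let $\Ac$, $\Bc$ and $\Cc$ be the categories of groups, abelian groups and torsion-free abelian groups. For a surjection $f\colon A\to B$ with kernel $K$ we have $R[f]\cong K\rtimes A$, whose abelianisation is $K/[K,A]\times I(A)$. So $\partial I(f)=K/[K,A]$, and Proposition~\ref{formula} gives
\[
U_1(f)=\{k\in K\mid k^m\in[K,A]\text{ for some }m\geq1\}.
\]
We recover the familiar fact that the normal extensions for $\Cc$ are the central extensions of groups with torsion-free kernel (compare \cite{DEG}).
\end{example}

\end{document}
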